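\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title[Hyperstability for trees of unbounded degree]{Hyperstability for trees of unbounded degree and the structure of sparse tree-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pokrovskiy proved that if an $n$-vertex graph does not contain a given bounded-degree tree $T$ with $k$ edges, then after deleting $o(kn)$ edges each of its components has a vertex cover of size $O(k)$. This fails when $T$ has linear maximum degree, and he asked what happens in between. We solve this problem. The conclusion holds precisely when every ball of bounded radius in $T$ has $o(k)$ vertices, and then it holds with covers of the optimal size $(1+o(1))k$. In particular, the threshold for the maximum degree is $k^{o(1)}$. Two weaker forms of the conclusion survive up to maximum degrees $o(\sqrt k)$ and $o(k)$, and we characterize the trees for which they hold as well.

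The proof uses the ingredients of the sparse decomposition known from the approximate solution of the Loebl--Koml\'os--S\'os conjecture: dense spots, vertices of huge degree, and an avoiding property. We show that a graph either has the avoiding property, and then contains $T$, or has the desired structure.
\end{abstract}
\maketitle

\section{Introduction}
The regularity lemma gives no information about a graph whose average degree is much smaller than its order. For problems about trees there is a substitute, the \emph{sparse decomposition}. It goes back to Ajtai, Koml\'os, Simonovits and Szemer\'edi, and it was developed by Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi in their approximate solution of the Loebl--Koml\'os--S\'os conjecture~\cite{HKPSSS,HPSSS}. There it serves to find a tree under a degree condition. Here we use it to describe the graphs that do not contain a given tree, with no degree condition at all.

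Let $T$ be a tree with $k$ edges. The Erd\H os--S\'os conjecture asserts that a $T$-free graph on $n$ vertices has at most $(k-1)n/2$ edges. It was proved for large dense graphs by Reed and Stein~\cite{ReSt}, and in full by the AI model GPT-6 Astra; see~\cite{RiSc}. Pokrovskiy discovered that $T$-free graphs are highly structured even when they are far from having this many edges, a phenomenon he named \emph{hyperstability}. A \emph{cover} of a graph is a set of vertices meeting all its edges.

\begin{theorem}[\cite{Pok}]\label{thm:Pok}
For all $\Delta\in\mathbb N$ and $\eps>0$, and for all large $k$, the following holds for every tree $T$ with $k$ edges and $\Delta(T)\le\Delta$. From every $T$-free graph on $n$ vertices one can delete at most $\eps kn$ edges so that each remaining component has a cover of size at most $3k$.
\end{theorem}

Theorem~\ref{thm:Pok} turns questions about sparse graphs into questions about dense ones. Pokrovskiy, Versteegen and Williams~\cite{PVW} used it, in a version with covers of size $(2+\eps)k$, to prove several conjectures on minimum and maximum degrees for bounded-degree trees. Christoph, M\"uyesser and Wigderson~\cite{CMW} studied hyperstability for the Erd\H os--Gallai theorem. It is pointed out in~\cite{Pok} that the right size of the covers is $(1+o(1))k$; disjoint copies of $K_k$ show that one cannot do better.

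Some assumption on $T$ is needed, as regular graphs of degree $\Delta(T)-1$ show when $\Delta(T)$ is linear in $k$. Pokrovskiy~\cite[Section~1]{Pok} posed the problem of understanding the range between bounded and linear degree. We are not aware of an earlier result in this range. Our first theorem allows polynomial degrees.

\begin{theorem}\label{thm:poly}
For every $\eps>0$ there are $c>0$ and $k_0$ such that the following holds for every tree $T$ with $k\ge k_0$ edges and $\Delta(T)\le k^c$. From every $T$-free graph on $n$ vertices one can delete at most $\eps kn$ edges so that each remaining component has a cover of size at most $(1+\eps)k$.
\end{theorem}

The full answer depends on the sizes of balls in $T$. Let $b_r(T)$ be the largest number of vertices in a ball of radius $r$ in $T$. Let $b_2^*(T)$ be the least $b$ such that, for one of the two colour classes of $T$, all balls of radius $2$ centred in that class have at most $b$ vertices. Thus $\Delta(T)+1=b_1(T)\le b_2^*(T)\le b_2(T)$.

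An \emph{$h$-splitting} of a graph is a partition of its edges into subgraphs, called \emph{blocks}, each of which has a cover of size at most $h$. Given a constant $C$, we consider three increasingly strong properties of a splitting.
\begin{enumerate}[(I)]
\item Each vertex lies in at most $C$ blocks.
\item Each block shares vertices with at most $C$ other blocks.
\item The blocks are vertex-disjoint.
\end{enumerate}
Property (III) is hyperstability. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $\alpha>0$ and $r,C,k_0\in\mathbb N$ with the following property. Let $T$ be a tree with $k\ge k_0$ edges and $b_1(T)\le\alpha k$, and let $G$ be a $T$-free graph on $n$ vertices. Then, after deleting at most $\eps kn$ edges, $G$ has a $(1+\eps)k$-splitting which satisfies
\begin{enumerate}[(a)]
\item property {\rm(I)};
\item property {\rm(II)}, if $b_2^*(T)\le\alpha k$;
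\item property {\rm(III)}, if $b_r(T)\le\alpha k$.
\end{enumerate}
\end{theorem}

Since $b_r(T)\le(\Delta(T)+1)^r$, Theorem~\ref{thm:poly} follows with $c=1/(2r)$. Each of the three conditions is necessary for every single tree, even if much larger covers are allowed.

\begin{theorem}\label{thm:converse}
For all $\alpha>0$ and $r\in\mathbb N$ there is $\eps>0$ such that the following holds for every $C$ and every tree $T$ whose number $k$ of edges is large enough. If $b_1(T)>\alpha k$, then there is a $T$-free graph $G$ that has no $Ck$-splitting with property {\rm(I)}, even after deleting any $\eps k|G|$ or fewer edges. The same is true for {\rm(II)} if $b_2^*(T)>\alpha k$, and for {\rm(III)} if $b_r(T)>\alpha k$.
\end{theorem}

\begin{proof}
We use that regular graphs of any given degree and arbitrarily large girth exist~\cite{ErSa}.

For (I), let $m=\lfloor\alpha k/2\rfloor$ and let $G$ be $m$-regular with girth greater than $2Ck$. Then $G$ is $T$-free. Every subgraph with a cover of size at most $Ck$ is a forest. So a splitting with property (I) contains at most $C|G|$ of the $m|G|/2$ edges.

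For (II), let $m=\lfloor\alpha k/4\rfloor$. Take the cells of an $m\times m$ grid as vertices. For each row and each column, add $m$ \emph{outer} vertices joined to all its cells. The resulting bipartite graph $G$ has $3m^2$ vertices. A ball of radius $2$ around a cell has fewer than $4m$ vertices. A copy of $T$ would have a whole colour class on the cells, so $G$ is $T$-free.

There are $m^4$ paths of length two from an outer vertex of a row to an outer vertex of a column, and each edge lies in $m$ of them. If we delete at most $m^3/2$ edges, then at least half of these paths survive. While some outer vertex lies in at least one but fewer than $m^2/5$ surviving paths, discard these paths. Not all paths get discarded; let $a$ be an end of a remaining one. Each path is determined by its ends. So the remaining paths join $a$ to at least $m^2/5$ outer vertices, each of degree at least $m/5$. Hence at least $m^3/25$ edges lie on walks of length three from $a$. Under (II), these edges lie in at most $(C+1)^3$ blocks, each with at most $2Ckm$ edges. This is impossible for large $k$.

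For (III), let $m=\lfloor\alpha k/5^r\rfloor$, and let $F$ be $4$-regular with girth greater than $16Ck/m$. Obtain $G$ by replacing each vertex of $F$ with a class of $m$ vertices and each edge with a complete bipartite graph. Balls of radius $r$ in $G$ have at most $5^rm$ vertices, so $G$ is $T$-free. Let $H\subseteq G$ have a cover $S$ with $|S|\le Ck$. At most $8Ck/m$ classes contain $m/8$ or more vertices of $S$. The edges of $F$ at these classes form a forest, which can be oriented with outdegrees at most one. So $H$ has at most $m|H|$ edges at these classes. Every vertex has at most $m/2$ neighbours in the rest of $S$, and thus $e(H)\le 3m|H|/2$. As $e(G)=2m|G|$, property (III) requires deleting at least $m|G|/2$ edges.
\end{proof}

Consider now the class of all $k$-edge trees of maximum degree at most $\Delta=\Delta(k)\ge2$. It contains trees with $b_1>\min\{\Delta,k\}$, trees with $b_2^*$ of order $\min\{\Delta^2,k\}$, and, if $\Delta\ge k^c$, trees of radius $O(1/c)$. Theorems~\ref{thm:main} and~\ref{thm:converse} therefore give three thresholds. After the deletion of $o(kn)$ edges, one can guarantee
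\[
\text{(I) iff }\Delta=o(k),\qquad\text{(II) iff }\Delta=o(\sqrt k),\qquad\text{(III) iff }\Delta=k^{o(1)}.
\]

From~\cite{HKPSSS,HPSSS} we take the partition of $T$, the removal of dense spots, the look-ahead embedding in nowhere-dense graphs, the separation of the vertices of huge degree, and the idea of an \emph{avoiding property}. The latter says that whichever $O(k)$ vertices are forbidden, a dense spot that nearly misses them is within reach. The proof of Theorem~\ref{thm:Pok} also starts from dense spots, but it goes on to merge them while keeping track of their connectivity. We do not merge spots. Instead, we prove one embedding lemma for an avoiding property in which the spot may be several steps away, and we read off the structure of $G$ from the failure of this property. One step gives (I), two steps give (II), and boundedly many steps give (III).

Throughout, $T$ is a rooted tree with $k$ edges, and $k$ is large with respect to all constants. Constants denoted by lower-case Greek letters lie in $(0,1)$, and $|H|$ is the order of a graph $H$. We often use that a graph $H$ with at least one edge has a subgraph of minimum degree at least $e(H)/|H|$. In particular, $e(H)\le k|H|$ if $H$ is $T$-free.

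\section{The dense case}\label{sec:dense}
In this section we show that covers of size $O(k)$ can be reduced to size $(1+\eps)k$. We first partition $T$, in a way that goes back to~\cite{AKS}; see also~\cite{HPSSS}.

\begin{lemma}\label{lem:tree}
For each $\tau>0$ there is a set $W\subseteq V(T)$ containing the root, with $|W|\le6/\tau$, such that each component of $T-W$ has at most $\tau k$ vertices and contains the parent of at most one vertex of $W$.
\end{lemma}
\begin{proof}
As long as possible, choose a deepest vertex whose remaining subtree has more than $\tau k$ vertices, and remove this subtree. At most $2/\tau$ vertices are chosen. Add the root, and close the set under taking lowest common ancestors, which at most doubles its size. If two vertices of the resulting set $W$ had their parents in one component of $T-W$, then their lowest common ancestor would lie in that component.
\end{proof}

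We call the vertices of $W$ \emph{seeds} and the components of $T-W$ \emph{shrubs}. Each shrub $K$ hangs below one seed. We write $K^+$ for $K$ together with the seed whose parent lies in $K$, if there is one. Shrubs are always processed from the root downwards.

A pair $(A,B)$ of disjoint vertex sets is \emph{$\eta$-regular} if the density between any $A'\subseteq A$ and $B'\subseteq B$ with $|A'|>\eta|A|$ and $|B'|>\eta|B|$ differs from that of $(A,B)$ by less than $\eta$. We need the regularity lemma~\cite{Sze} and its bipartite form, for which see~\cite{Tao}.

\begin{lemma}[Regularity lemma]\label{lem:reg}
For each $\eta>0$ there is $M$ such that the following holds. In every graph of order at least $M$, all but an $\eta$-fraction of the vertices can be partitioned into at least $1/\eta$ and at most $M$ clusters of equal size, so that all but an $\eta$-fraction of the pairs of clusters are $\eta$-regular. In every bipartite graph whose sides have size at least $M$, all but an $\eta$-fraction of each side can be partitioned into at most $M/2$ clusters, of equal size within each side, so that all but an $\eta$-fraction of the pairs of clusters from opposite sides are $\eta$-regular.
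\end{lemma}

The next proof follows the connected matching method, as used for trees of polynomial degree by Besomi, Pavez-Sign\'e and Stein~\cite{BPS}.

\begin{lemma}\label{lem:dense}
For all $\eps>0$ and $\Lambda\ge1$ there are $r$ and $\alpha>0$ such that the following holds if $b_r(T)\le\alpha k$. From every $T$-free graph $H$ with a cover of size at most $\Lambda k$ one can delete at most $\eps k|H|$ edges so that each remaining component has a cover of size at most $(1+\eps)k$.
\end{lemma}
\begin{proof}
Set $d=\eps^2/(16\Lambda)$ and $\eta=d\eps/100$. Take $M$ from Lemma~\ref{lem:reg}, put $r=2M$, and choose $\alpha\ll\tau\ll\eta,1/M$. Let $S$ be a smallest cover of $H$. We may assume that $|S|\ge k$.

If $|H|\le4\Lambda k/\eps$, apply Lemma~\ref{lem:reg} to $H$. Otherwise, delete the at most $k|S|\le\eps k|H|/4$ edges inside $S$, and apply the bipartite form. In both cases, keep only the edges in $\eta$-regular pairs of density at least $d$. This deletes at most $(d+4\eta)4\Lambda k|H|/\eps\le\eps k|H|/2$ further edges. The clusters $V_i$ have size at least $k/(2M)$, and the pairs we kept are the edges of the \emph{cluster graph}.

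Let $\mathbf C$ be a component of the cluster graph. Let $f\colon E(\mathbf C)\to[0,\infty)$ maximize $m=\sum_ef(e)$ subject to $\sum_{e\ni V_i}f(e)\le|V_i|$ for all $i$. By linear programming duality, $m$ is the least weight of a fractional cover of $\mathbf C$, where $V_i$ has weight $|V_i|$. The clusters with value at least $1/2$ form a cover of weight at most $2m$. If $\mathbf C$ is bipartite, there is a cover of weight $m$, by the K\H onig--Egerv\'ary theorem. Let $t\le k$ be the size of the larger colour class of $T$. It is thus enough to find a copy of $T$ in the following two cases:
\begin{equation}\label{eq:cases}
\mathbf C\text{ is bipartite and }m>(1+\eps)t;\qquad \mathbf C\text{ is not bipartite and }2m>(1+\eps)k.
\end{equation}

Apply Lemma~\ref{lem:tree}. Each shrub independently picks an edge $e$ of $\mathbf C$ with probability $f(e)/m$, and directs the two colour classes of $T$ to the two ends of $e$. In the first case it follows a fixed bijection between the colour classes and the sides of $\mathbf C$. In the second case it chooses one of the two ways uniformly at random. By~\eqref{eq:cases}, the number of shrub vertices directed to $V_i$ has expectation at most $|V_i|/(1+\eps)$. Its variance is at most $\tau k^2$. By Chebyshev's inequality, we can fix the choices so that this number is at most $(1-\eps/3)|V_i|$ for all $i$.

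We now define a homomorphism $h\colon T\to\mathbf C$. Map the root to any cluster, on the correct side if $\mathbf C$ is bipartite. When a seed $x$ has been mapped, fix a neighbour $h'(x)$ of $h(x)$. For each shrub $K$ below $x$, take a walk in $\mathbf C$ which starts with $h(x),h'(x)$ and which, from step $2M+1$ on, alternates between the ends of the edge picked by $K$, with the parity picked by $K$. This is possible because any two clusters of $\mathbf C$ are joined by a walk of length exactly $2M$, provided they lie on the same side when $\mathbf C$ is bipartite. Map the vertices of $K^+$ at distance $j$ from $x$ to the cluster reached in step $j$.

Only vertices within distance $r$ of a seed fail to be mapped as directed, and there are at most $|W|\alpha k$ of them. So at most $(1-\eps/4)|V_i|$ vertices are mapped to $V_i$. Moreover, all children of any vertex $y$ are mapped to the same neighbour $h'(y)$ of $h(y)$. For childless $y$, let $h'(y)$ be any neighbour of $h(y)$.

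Finally, we embed each $y$ in the cluster $h(y)$, starting with the root and then taking one tree $K^+$ at a time. Reserve a set $Q_i\subseteq V_i$ of size $\lceil\eps|V_i|/10\rceil$ for the children of seeds. Let $F_i$ be the part of $V_i\setminus Q_i$ that is unused when we start the current shrub, so that $|F_i|\ge\eps|V_i|/10$. If $h'(y)=V_j$, we require the image of $y$ to have at least $d\eps|V_j|/20$ neighbours in $Q_j$ if $y$ is a seed, and in $F_j$ otherwise. By regularity, this excludes at most an $\eta$-fraction of $h(y)$. When we come to a non-root vertex $y$ with $h(y)=V_i$, its parent offers at least $d\eps|V_i|/20$ candidates. At most $\eta|V_i|$ of them are excluded, and at most $\max\{\tau k,|W|\alpha k\}$ are used. So the embedding can be completed.
\end{proof}

\section{The sparse decomposition}\label{sec:sparse}
We use the following variant of the dense spots of~\cite{HPSSS}. A \emph{$\gamma$-spot} is a non-empty bipartite graph with at most $k/\gamma$ vertices and minimum degree at least $\gamma k$. A $\gamma$-spot is also a $\gamma'$-spot for each $\gamma'\le\gamma$. Our first lemma says that in a $T$-free graph the nowhere-dense part of the sparse decomposition is negligible.

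\begin{lemma}\label{lem:spots}
Let $\rho>0$ and $\gamma=\rho^2/2048$, and let $\Delta(T)\le\rho k/8$. Every $T$-free graph $H$ has a family of edge-disjoint $\gamma$-spots containing all but at most $\rho k|H|$ of its edges.
\end{lemma}
\begin{proof}
Remove a maximal family of edge-disjoint $\gamma$-spots. If more than $\rho k|H|$ edges are left, there is a subgraph $H'$ of minimum degree at least $\rho k$ without $\gamma$-spots. We embed $T$ in $H'$.

Let $U$ be a set of at most $15k$ vertices. Its \emph{shadow} is the set of vertices with at least $\rho k/4$ neighbours in $U$, in the graph $H'$. The shadow has fewer than $\rho k/8$ vertices. Indeed, otherwise some set of at most $16k$ vertices spans at least $\rho^2k^2/64$ edges. Half of them form a bipartite graph, and this graph contains a $\gamma$-spot.

Apply Lemma~\ref{lem:tree} with $\tau=\rho/8$, and embed the root anywhere. For each embedded seed, we reserve a private set of $\lceil\rho k/4\rceil$ neighbours of its image for its children. When we start a shrub $K$, let $U$ be the set of vertices that are used or reserved; then $|U|\le15k$. We embed all of $K^+$ outside the shadow of $U$. For the root of $K$ there is such a place in the set reserved by its parent, since $\Delta(T)\le\rho k/8$. Each vertex outside the shadow has more than $3\rho k/4$ neighbours outside $U$. More than $\rho k/3$ of these are neither in the shadow nor used by $K^+$. So we can embed the rest of $K^+$ greedily, and then make the reservation for its seed.
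\end{proof}

Counting degrees shows that any family $\mathcal D$ of edge-disjoint $\gamma$-spots in a $T$-free graph on $n$ vertices satisfies
\begin{equation}\label{eq:incidences}
\sum_{D\in\mathcal D}|D|\le 2n/\gamma .
\end{equation}
We will clean such families by means of the following observation.

\begin{lemma}\label{lem:clean}
Let $E_1,\dots,E_s$ be subsets of a finite set $E$, and let $t_1,\dots,t_s\ge0$ have sum less than $|E|$. Then there is a non-empty $E'\subseteq E$ such that each $E'\cap E_i$ is empty or has size at least $t_i$.
\end{lemma}
\begin{proof}
While some $i$ violates the condition, delete what is left of $E_i$. Each $i$ is used at most once.
\end{proof}

We turn to the avoiding property. Let $G$ be a graph, let $P,U\subseteq V(G)$, and let $\beta>0$. A vertex $w\in P$ is \emph{$(\beta,U)$-open in $P$} if there are at least $\beta k$ vertices $z\in P$ for which $G-U$ contains a $\beta$-spot with one side inside $N(w)\cap N(z)$. A piece of $T$ can enter such a spot from $w$ and leave it through $z$. The vertices $w$ and $z$ themselves may lie in $U$. Open vertices are found as follows.

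\begin{lemma}\label{lem:open}
Let $w$ be a vertex of a $\gamma$-spot $D\subseteq G$, and let $P$ contain the side of $w$ in $D$. Let $U,Y\subseteq V(G)$ with $|Y|\le k/\gamma$. Suppose that all but at most $\gamma^3k/4$ vertices of $N_D(w)$ lie outside $U$ and have at least $\gamma k/2$ neighbours in $Y\setminus U$. Then $w$ is $(\gamma^5/64,U)$-open in $P$.
\end{lemma}
\begin{proof}
Fix $A\subseteq N_D(w)$ of size $a=\lceil\gamma k\rceil$. It sends at least $\gamma ka$ edges of $D$ to the side of $w$. Vertices receiving fewer than $\gamma^2a/2$ of these edges account for at most $\gamma ka/2$ of them. So at least $\gamma k/2$ vertices $z\in P$ have at least $\gamma^3k/2$ neighbours in $A$.

For each such $z$, choose a set $A'\subseteq A\cap N(z)$ of $\lceil\gamma^3k/8\rceil$ non-exceptional vertices. Each of them has at least $\gamma k/4$ neighbours in $Y\setminus(U\cup A')$. This gives a bipartite subgraph of $G-U$ with side $A'$, at most $2k/\gamma$ vertices and at least $\gamma^4k^2/32$ edges. It contains a $(\gamma^5/64)$-spot.
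\end{proof}

Note that the hypothesis on $N_D(w)$ holds, with $Y=V(D)$, whenever $|V(D)\cap U|\le\gamma^3k/4$.

Now let $P_1,P_2\subseteq V(G)$ be non-empty sets, not necessarily disjoint, such that each vertex of $P_i$ has at least $\delta k$ neighbours in $P_{3-i}$. For $U\subseteq V(G)$, let $O^i_0(U)$ be the set of vertices that are $(\beta,U)$-open in $P_i$, and let
\[
O^i_{j+1}(U)=O^i_j(U)\cup\{v\in P_i:\deg(v,O^{3-i}_j(U))\ge\delta k\}.
\]
We say that $(P_1,P_2)$ is \emph{$(\Lambda,\beta,\delta)$-avoiding with radii $r_1,r_2$} if $O^1_{r_1}(U)=P_1$ and $O^2_{r_2}(U)=P_2$ for every $U$ with $|U|\le\Lambda k$.

\section{Embedding the tree $T$}\label{sec:embedding}
We now show that the avoiding property forces a copy of $T$. The natural plan is to lead each shrub from its seed to a spot that has hardly been used. The difficulty is that earlier shrubs may have filled up the way there. We therefore embed all the connecting parts first, and only record which spots the remaining parts will go to. The spots are filled at the end, at random. Set
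\[
\Lambda(\beta)=128/\beta^2 .
\]

\begin{lemma}\label{lem:embed}
For all $\beta,\delta>0$ there is $\alpha>0$ such that the following holds for all integers $r_1,r_2\ge0$. Let $T_1,T_2$ be the colour classes of $T$, and suppose that every ball of radius $r_i$ centred in $T_i$ has at most $\alpha k$ vertices, for $i=1,2$. If $G$ has a $(\Lambda(\beta),\beta,\delta)$-avoiding pair $(P_1,P_2)$ with radii $r_1,r_2$, then $G$ contains $T$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:tree} with $\tau=\beta/64$. Choose $\alpha$ so small that
\begin{equation}\label{eq:pinned}
(6/\tau)(\alpha k+1)<\min\{\delta,\beta/4\}\,k .
\end{equation}

\emph{First stage.} We construct an injective partial embedding $\varphi$ which maps vertices of $T_i$ into $P_i$. The vertices in its domain are \emph{pinned}. The other vertices will be divided into forests $F$, each assigned to a $\beta$-spot $D_F$ with a distinguished side $A_F$. The \emph{load} of $v\in V(G)$ is the sum of $|F|$ over the forests assigned so far with $v\in V(D_F)$.

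Pin the root to any vertex of the appropriate set $P_i$. Suppose that $K$ is the next shrub. The seed $x$ above it is already pinned. Let $s$ be the seed in $K^+$, if there is one. Let $U$ be the set of vertices whose load at this moment is at least $\tau k$. The loads sum to at most $k^2/\beta$, so $|U|\le\Lambda(\beta)k$. We keep $U$ fixed while working on $K$, and run the following procedure, starting with $y=x$.

Let $y\in T_i$ be pinned, and let $j$ be least with $\varphi(y)\in O^i_j(U)$.
\begin{itemize}
\item If $j>0$, pin the children of $y$ in $K^+$ to unused neighbours of $\varphi(y)$ in $O^{3-i}_{j-1}(U)$. Run the procedure for each of these children other than $s$.
\item If $j=0$, choose an unused $z\in P_i$ and a $\beta$-spot $D\subseteq G-U$ with a side $A\subseteq N(\varphi(y))\cap N(z)$. If $s$ is a descendant of $y$, let $s'$ be whichever of $s$ and its parent lies in $T_i$. In this case, pin $s'$ to $z$ unless $s'=y$, and if $s'\neq s$, pin $s$ to an unused neighbour of $\varphi(s')$ in $P_{3-i}$. Finally, let $F$ be the forest formed by the unpinned descendants of $y$ in $K$. If it is non-empty, set $D_F=D$ and $A_F=A$.
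\end{itemize}
If $x\in T_i$, then $j$ is at most $r_i$ at the start, and it decreases with each level. So every pinned vertex lies in one of the given balls around a seed, or is the parent of a seed. By~\eqref{eq:pinned}, all the required unused vertices exist.

The forests coming from one shrub have at most $\tau k$ vertices in total, and their spots miss $U$. Hence all loads stay below $2\tau k$. Also, the only pinned vertices with neighbours in a forest $F$ are its vertices $y$ and $s'$. These lie in the same colour class, and their images are adjacent to all of $A_F$. It thus remains to embed each $F$ in $D_F$, with the vertices at odd distance from $y$ going to $A_F$, so that all images are distinct.

\emph{Second stage.} Call the sets $A_F$, and the sets $N_{D_F}(u)$ for $u\in V(D_F)$, \emph{targets}. There are $O(k^2)$ targets, each of size at least $\beta k$. Embed the unpinned vertices one at a time, parents first. The target of a vertex of $F$ is $A_F$ if its parent is pinned, and $N_{D_F}(u)$ if its parent lies in $F$ and has image $u$. We map the vertex to a uniformly random unused element of its target. We stop if this stage has used a quarter of some target.

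By~\eqref{eq:pinned}, at least half of every target is unused as long as we have not stopped. So a vertex of $F$ is mapped to a given vertex of $D_F$ with conditional probability at most $2/(\beta k)$. For a fixed $v\in V(G)$, these conditional probabilities sum to at most $2\tau k\cdot2/(\beta k)=1/16$ over the whole stage.

Let $N$ be a target. Let $X$ be the number of its vertices used in this stage, and let $p_\ell$ be the conditional probability that step $\ell$ uses one. Then $\sum_\ell p_\ell\le|N|/16$. As $1+(e-1)p\le e^{2p}$, we have $\mathbb E\exp(X-2\sum_\ell p_\ell)\le1$. Markov's inequality gives
\[
\mathbb P(X\ge|N|/4)\le e^{-|N|/8}\le e^{-\beta k/8}.
\]
By the union bound, with positive probability we never stop, and then $T$ is embedded.
\end{proof}

\section{The structure of $T$-free graphs}\label{sec:structure}
In this section $G$ is a $T$-free graph on $n$ vertices. We prove the three parts of Theorem~\ref{thm:main} separately. This suffices, since for $r\ge2$ both the hypotheses and the conclusions are nested, up to increasing $C$ by one. In each proof, $\alpha$ is chosen last, small enough for all applications of Lemmas~\ref{lem:spots} and~\ref{lem:embed}.

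\subsection*{Disjoint blocks}
Part (c) follows by applying the next lemma with $\eps/2$, and then Lemma~\ref{lem:dense} with $\eps/2$ to each component.

\begin{lemma}\label{lem:weak}
For each $\eps>0$ there are $\Lambda$, $r$ and $\alpha>0$ such that if $b_r(T)\le\alpha k$, then one can delete at most $\eps kn$ edges of $G$ so that each remaining component has a cover of size at most $\Lambda k$.
\end{lemma}
\begin{proof}
Let $\rho=\eps/5$, let $\gamma_0=\rho^2/2048$, and put
\[
\gamma=\frac{\rho\gamma_0}2,\quad\sigma=\frac{\gamma^3}4,\quad\beta=\frac{\sigma^5}{64},\quad\Lambda=\Lambda(\beta),\quad\delta=\frac{\rho\gamma^3}{100\Lambda},\quad r=5\Big\lceil\frac\Lambda\delta\Big\rceil .
\]

\emph{Claim. Let $H\subseteq G$ be a non-empty graph in which every vertex lies in a $\gamma$-spot. Then there is a non-empty $X\subseteq V(H)$ such that, after deleting at most $3\rho k|X|$ edges of $H$ that meet $X$, no edge leaves $X$ and the graph on $X$ has a cover of size at most $\Lambda k$.}

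\smallskip
We first deduce the lemma. By Lemma~\ref{lem:spots}, deleting at most $\rho kn$ edges leaves a union of edge-disjoint $\gamma_0$-spots. Whenever a vertex has positive degree less than $\gamma k$ in what remains of one of these spots, delete its edges in that spot. Set isolated vertices aside. When neither step applies, every vertex lies in a $\gamma$-spot. Then apply the claim, set $X$ aside, and continue until no vertex is left. By~\eqref{eq:incidences}, the steps of the first kind delete at most $\gamma k\cdot2n/\gamma_0=\rho kn$ edges in total. The applications of the claim delete at most $3\rho kn$ edges. This proves the lemma.

We now prove the claim; all degrees refer to $H$. By Lemma~\ref{lem:embed}, the pair $(V(H),V(H))$ is not $(\Lambda,\beta,\delta)$-avoiding in $H$ with radii $r,r$. Let $U$ be a set of size at most $\Lambda k$ that shows this, and let $Z_j=V(H)\setminus O^1_j(U)$. Then $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_r\ne\emptyset$, and
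\begin{equation}\label{eq:leak}
\text{each vertex of $Z_{j+1}$ has fewer than $\delta k$ neighbours outside $Z_j$.}
\end{equation}
By Lemma~\ref{lem:open}, every $\sigma$-spot of $H-U$ is disjoint from $Z_0$. By the choice of $r$, there is $j\le r-5$ with
\begin{equation}\label{eq:gap}
|U\cap(Z_j\setminus Z_{j+5})|\le\delta k .
\end{equation}
Put $X=Z_{j+3}$ and $S=U\cap Z_{j+5}$. We show that
\begin{equation}\label{eq:inward}
\text{each $v\in Z_{j+2}$ has at least $\gamma k/4$ neighbours in $Z_{j+4}$.}
\end{equation}

Let $D$ be a $\gamma$-spot containing $v$. Suppose that at least $\gamma k/2$ vertices of $N_D(v)\setminus U$ have degree at least $\gamma k/2$ in $D-U$. Then $D-U$ contains a $\sigma$-spot with one side in $N(v)$. So $v$ has at least $\sigma k\ge\delta k$ neighbours outside $Z_0$, contrary to~\eqref{eq:leak}. Therefore at least $\gamma k/2$ neighbours $u$ of $v$ satisfy $u\in U$ or $\deg(u,U)\ge\gamma k/2$. By~\eqref{eq:leak}, all but at most $\delta k$ of them lie in $Z_{j+1}$, and we consider only those.

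By~\eqref{eq:gap}, at most $\delta k$ of them lie in $U\setminus Z_{j+4}$. If $\deg(u,U)\ge\gamma k/2$, then $\deg(u,S)\ge\gamma k/2-2\delta k\ge\gamma k/4$ by~\eqref{eq:leak} and~\eqref{eq:gap}. At most $\delta k\cdot\Lambda k$ edges join $S$ to vertices outside $Z_{j+4}$, again by~\eqref{eq:leak}. So at most $4\delta\Lambda k/\gamma$ such vertices $u$ lie outside $Z_{j+4}$. Since $2\delta+4\delta\Lambda/\gamma\le\gamma/4$, this proves~\eqref{eq:inward}.

As $Z_{j+2}\neq\emptyset$, it follows that $|X|\ge\gamma k/4$. Counting the edges between $Z_{j+2}\setminus X$ and $Z_{j+4}$ by~\eqref{eq:inward} and~\eqref{eq:leak}, we also get $|Z_{j+2}\setminus X|\,\gamma k/4\le\delta k|X|$. Hence $|Z_{j+2}|\le2|X|$.

Delete all edges that meet $X$, except those which lie inside $X$ and meet $S$. There are four kinds of deleted edges.
\begin{itemize}
\item At most $\delta k|X|$ join $X$ to a vertex outside $Z_{j+2}$, by~\eqref{eq:leak}.
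\item At most $2\rho k|X|$ lie inside $Z_{j+2}\setminus U$. This follows from Lemma~\ref{lem:spots}, since that set spans no $\sigma$-spot, and hence no $\gamma_0$-spot.
\item At most $2\delta k|X|$ lie inside $Z_{j+2}$ and meet $U\setminus S$, by~\eqref{eq:gap}.
\item At most $\delta\Lambda k^2\le(4\delta\Lambda/\gamma)k|X|$ join $S$ to a vertex outside $X$, by~\eqref{eq:leak}.
\end{itemize}
These are at most $3\rho k|X|$ edges, and $S$ covers what is left on $X$.
\end{proof}

\subsection*{Few blocks at each vertex}
Dense spots would do as blocks for part (a), were it not for the vertices of huge degree, which may lie in unboundedly many spots. Let $\omega(v)=\max\{\deg_G(v),k\}$, so that $\sum_v\omega(v)\le3kn$. A non-empty subgraph $B\subseteq G$ is \emph{$(\Lambda,\kappa)$-heavy} if it has a cover of size at most $\Lambda k$ and $\deg_B(v)\ge\kappa\,\omega(v)$ for all $v\in V(B)$. A vertex lies in at most $1/\kappa$ edge-disjoint heavy subgraphs. Each heavy subgraph splits into at most $\lceil\Lambda\rceil$ blocks with covers of size at most $k$. So the next lemma implies part (a).

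\begin{lemma}\label{lem:heavy}
For each $\eps>0$ there are $\Lambda$ and $\kappa,\alpha>0$ such that if $b_1(T)\le\alpha k$, then $G$ has a family of edge-disjoint $(\Lambda,\kappa)$-heavy subgraphs containing all but at most $\eps kn$ of its edges.
\end{lemma}
\begin{proof}
Let $\rho=\eps/10$, $\gamma_0=\rho^2/2048$, $\gamma=\eps\gamma_0/100$, $\beta=\gamma^5/64$ and $\Lambda=\Lambda(\beta)$. Choose $\kappa\ll1/\Omega\ll1/\Lambda$. Remove the edges of a maximal family of edge-disjoint heavy subgraphs, and suppose that the remaining graph $H$ has more than $\eps kn$ edges. By Lemma~\ref{lem:clean} and maximality,
\begin{equation}\label{eq:light}
e(B)\le\kappa\sum_{v\in V(B)}\omega(v)\quad\text{for each $B\subseteq H$ with a cover of size at most $\Lambda k$.}
\end{equation}

Let $\Psi$ be the set of vertices of degree greater than $\Omega k$ in $G$. It spans at most $k|\Psi|\le2kn/\Omega\le\rho kn$ edges. A $\gamma_0$-spot in $H-\Psi$ would be heavy, so $e(H-\Psi)\le\rho kn$ by Lemma~\ref{lem:spots}. Apply Lemma~\ref{lem:spots} to the edges of $H$ between $\Psi$ and its complement. We obtain a family $\mathcal D$ of edge-disjoint $\gamma_0$-spots with at least $\eps kn/2$ edges in total, each with one side in $\Psi$ and the other outside $\Psi$.

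For $D\in\mathcal D$ and $u\in V(D)\setminus\Psi$, list $N_D(u)$ by increasing degree in $G$. Call the first $\lfloor\deg_D(u)/2\rfloor$ vertices the \emph{lower neighbours} of $u$ in $D$, and call the edges from $u$ to the others \emph{upper edges}. There are at least $\eps kn/4$ upper edges. We apply Lemma~\ref{lem:clean} to them, with threshold $\gamma k$ for the edges at each vertex in each spot, and threshold $\eps\deg_G(w)/100$ for the edges at each $w\in\Psi$. By~\eqref{eq:incidences}, the thresholds sum to at most $\eps kn/25$. We get a non-empty graph $H'$ of upper edges, without isolated vertices. Its edges in any $D\in\mathcal D$ form a $\gamma$-spot, if there are any, and $\deg_{H'}(w)\ge\eps\deg_G(w)/100$ for all $w\in V(H')\cap\Psi$. Put $P_1=V(H')\cap\Psi$ and $P_2=V(H')\setminus\Psi$.

Let $|U|\le\Lambda k$ and $w\in P_1$. We show that $w$ is $(\beta,U)$-open in $P_1$. Let $U_w$ consist of the vertices of $U\cap\Psi$ whose degree in $G$ is at most that of $w$. By~\eqref{eq:light}, at most $\kappa(\Omega+\Lambda)k\deg_G(w)$ edges of $H$ join $N_{H'}(w)$ to $U_w$. Call $u\in N_{H'}(w)$ \emph{blocked} if $u\in U$ or $\deg_H(u,U_w)\ge\gamma_0k/8$. The number of blocked vertices is at most
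\[
\Big(\frac\Lambda\Omega+\frac{8\kappa(\Omega+\Lambda)}{\gamma_0}\Big)\deg_G(w)\le\frac{\gamma^4}4\deg_{H'}(w).
\]
By averaging, there is $D\in\mathcal D$ whose edges in $H'$ form a $\gamma$-spot $D'$ containing $w$, with at most $\gamma^3k/4$ blocked vertices in $N_{D'}(w)$. Let $u\in N_{D'}(w)$ be unblocked. As $uw$ is an upper edge, the lower neighbours of $u$ in $D$ have degree at most $\deg_G(w)$. Hence fewer than $\gamma_0k/8$ of them lie in $U$, and $u$ has at least $\gamma k/2$ neighbours in $V(D)\setminus U$. Lemma~\ref{lem:open}, applied to $D'$ with $Y=V(D)$, shows that $w$ is open.

So $(P_1,P_2)$ is $(\Lambda,\beta,\gamma)$-avoiding with radii $0,1$. By Lemma~\ref{lem:embed}, $G$ contains $T$, a contradiction.
\end{proof}

\subsection*{Few blocks at each block}
It remains to prove part (b). Suppose that $b_2^*(T)\le\alpha k$. Lemma~\ref{lem:heavy}, applied with $\eps/3$, gives a family $\mathcal B$ of edge-disjoint $(\Lambda_1,\kappa)$-heavy subgraphs. Each vertex lies in at most $1/\kappa$ of them, so $\sum_{B\in\mathcal B}|B|\le n/\kappa$. Put
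\[
\xi=\frac{\kappa\eps}{24},\quad\rho=\kappa\xi,\quad\gamma_0=\frac{\rho^2}{2048},\quad\gamma=\frac{\xi\gamma_0}{10},\quad\beta=\frac{\gamma^5}{64},\quad\Lambda=\Lambda(\beta),\quad\mu=\frac{\xi\kappa\gamma^3}{80\Lambda}.
\]
Call $B\in\mathcal B$ \emph{popular at} a vertex $x$ if it contains at least $\mu\,\omega(x)$ vertices of $N_G(x)$. At most $1/(\kappa\mu)$ members of $\mathcal B$ are popular at $x$. An ordered pair $(x,v)$ of adjacent vertices is \emph{wild} if $v$ lies in a member of $\mathcal B$ that is not popular at $x$. In that case we fix such a member $B(x,v)$.

\smallskip
\emph{Claim. There are at most $\eps kn/3$ wild pairs.}

\smallskip
Suppose otherwise. For given $B$ and $v\in V(B)$, there are at most $\deg_G(v)\le\deg_B(v)/\kappa$ wild pairs $(x,v)$ with $B(x,v)=B$. So we can match at least a $\kappa$-fraction of them with distinct edges $vu$ of $B$. This gives at least $\kappa\eps kn/3$ triples $(x,v,u)$. By a random choice, there is a set $V'$ such that at least a quarter of the triples have $v\in V'$ and $u\notin V'$. Keep only these triples. There are at least $2\xi kn$ of them, and each is determined by its pair $(x,v)$, and also by its edge $vu$.

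In each $B\in\mathcal B$, apply Lemma~\ref{lem:spots} to the graph formed by these edges $vu$. At most $\rho k\sum_B|B|\le\xi kn$ of the edges lie outside the resulting $\gamma_0$-spots, and we discard their triples. Apply Lemma~\ref{lem:clean} to the remaining triples. Use threshold $\gamma k$ for those whose edge $vu$ lies in a given spot and meets a given vertex of it, and threshold $\xi\omega(x)/10$ for those with a given first vertex $x$. By~\eqref{eq:incidences}, the thresholds sum to at most $\xi kn/2$. So some triples survive, and their edges $vu$ form $\gamma$-spots, each inside a member of $\mathcal B$. Let $P_1$ be the set of their first vertices, and $P_2$ the set of their middle vertices. Each of the $\gamma$-spots has its $V'$-side in $P_2$, and each vertex of $P_i$ has at least $\gamma k$ neighbours in $P_{3-i}$.

Let $|U|\le\Lambda k$ and $x\in P_1$. At most $4\Lambda/(\kappa\gamma^3)$ members of $\mathcal B$ contain more than $\gamma^3k/4$ vertices of $U$. Each of them equals $B(x,v)$ for at most $\mu\,\omega(x)$ vertices $v$. So together they account for at most $\xi\omega(x)/20$ of the triples starting at $x$. There are at least $\xi\omega(x)/20\ge\gamma k$ other surviving triples $(x,v,u)$. For each of them, $v$ is $(\beta,U)$-open in $P_2$, by Lemma~\ref{lem:open} applied to the spot containing $vu$. Thus $(P_1,P_2)$ is $(\Lambda,\beta,\gamma)$-avoiding with radii $1,2$. Let $T_2$ be the colour class attaining $b_2^*(T)$. Then Lemma~\ref{lem:embed} gives a copy of $T$ in $G$. This contradiction proves the claim.

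Delete every edge that gives a wild pair in either direction. Consider what is left of some $B\in\mathcal B$, on the same vertex set, and let $S\subseteq V(B)$ be a non-empty cover of size at most $\Lambda_1k$. Let $t=\lceil6\Lambda_1/(\kappa\eps)\rceil$. Let $X_B$ consist of $t$ vertices of $S$ and $t$ vertices of $B$, all chosen uniformly and independently. Remove from $B$, simultaneously, all vertices that have no neighbour in $X_B$ within $B$.

A vertex of degree $d$ is removed with probability at most $e^{-td/|B|}$ if it lies in $S$, and at most $e^{-td/|S|}$ otherwise. As $de^{-td/N}\le N/t$ for all $N>0$, the expected number of lost edges is at most $2|S||B|/t$. So we can choose the sets $X_B$ to lose at most $2\Lambda_1kn/(\kappa t)\le\eps kn/3$ edges in total.

Altogether we have deleted at most $\eps kn$ edges. For each vertex $v$ that remains in $B$, there is a neighbour $x\in X_B$ such that $(x,v)$ is not wild. Every member of $\mathcal B$ containing $v$ is then popular at $x$. Hence what remains of $B$ meets at most $2t/(\kappa\mu)$ members of $\mathcal B$. Splitting each member into at most $\lceil\Lambda_1\rceil$ blocks with covers of size at most $k$, we obtain property (II). This completes the proof of Theorem~\ref{thm:main}. \qed

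\section{Concluding remarks}
\begin{itemize}
\item The proof of Lemma~\ref{lem:dense} says more than its statement. By~\eqref{eq:cases}, each component in Theorem~\ref{thm:main}(c) has a fractional cover of weight at most $(1+\eps)k/2$, or is bipartite with a cover of size at most $(1+\eps)t$, where $t$ is the size of the larger colour class of $T$. If $T$ has a perfect matching, this description is asymptotically exact. Indeed, then $t=(k+1)/2$, and every graph whose components have fractional covers of weight less than $(k+1)/2$ is $T$-free.\\
\item The regularity lemma is used only to reach the constant $1+\eps$. In Lemma~\ref{lem:weak}, the numbers $\Lambda$, $r$ and $1/\alpha$ are polynomial in $1/\eps$. So covers of size $\eps^{-O(1)}k$ can be had for trees of maximum degree up to $k^{\eps^{O(1)}}$. We do not know whether the exponent $c$ in Theorem~\ref{thm:poly} can be taken polynomial in $\eps$.\\
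\item Almost every labelled tree with $k$ edges has maximum degree tending to infinity, but at most $\log k$. Thus Theorem~\ref{thm:poly} applies to almost all trees, whereas Theorem~\ref{thm:Pok} applies to a vanishing proportion of them.\\
\item It is natural to ask whether the results of~\cite{PVW} extend to trees of maximum degree $k^c$. Theorem~\ref{thm:poly} supplies the structure theorem that this would require. The degree bound is also used elsewhere in their proofs, and we have not pursued the question.
\end{itemize}

\begin{thebibliography}{HKPSSS17}

\bibitem[AKS95]{AKS}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
On a conjecture of Loebl.
In \emph{Graph theory, combinatorics, and algorithms (Kalamazoo, MI, 1992)}, pages 1135--1146. Wiley, New York, 1995.

\bibitem[BPS19]{BPS}
G.~Besomi, M.~Pavez-Sign\'e, and M.~Stein.
Degree conditions for embedding trees.
\emph{SIAM J. Discrete Math.}, 33:1521--1555, 2019.

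\bibitem[CMW26]{CMW}
M.~Christoph, A.~M\"uyesser, and Y.~Wigderson.
Robustness and hyperstability for the Erd\H os--Gallai theorem.
arXiv:2607.02483.

\bibitem[ES63]{ErSa}
P.~Erd\H os and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem[HKPSSS17]{HKPSSS}
J.~Hladk\'y, J.~Koml\'os, D.~Piguet, M.~Simonovits, M.~Stein, and E.~Szemer\'edi.
The approximate Loebl--Koml\'os--S\'os conjecture I--IV.
\emph{SIAM J. Discrete Math.}, 31, 2017.

\bibitem[HPSSS15]{HPSSS}
J.~Hladk\'y, D.~Piguet, M.~Simonovits, M.~Stein, and E.~Szemer\'edi.
The approximate Loebl--Koml\'os--S\'os conjecture and embedding trees in sparse graphs.
\emph{Electron. Res. Announc. Math. Sci.}, 22:1--11, 2015.

\bibitem[Pok24]{Pok}
A.~Pokrovskiy.
Hyperstability in the Erd\H os--S\'os conjecture.
arXiv:2409.15191.

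\bibitem[PVW25]{PVW}
A.~Pokrovskiy, L.~Versteegen, and E.~Williams.
Embedding trees using minimum and maximum degree conditions.
arXiv:2512.16799.

\bibitem[ReS26]{ReSt}
B.~Reed and M.~Stein.
The Erd\H os--S\'os conjecture in dense graphs.
arXiv:2609.05417.

\bibitem[RiS26]{RiSc}
O.~Riordan and A.~Scott.
A short proof of the Erd\H os--S\'os conjecture.
arXiv:2609.15893.

\bibitem[Sze78]{Sze}
E.~Szemer\'edi.
Regular partitions of graphs.
In \emph{Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976)}, pages 399--401. CNRS, Paris, 1978.

\bibitem[Tao06]{Tao}
T.~Tao.
Szemer\'edi's regularity lemma revisited.
\emph{Contrib. Discrete Math.}, 1:8--28, 2006.

\end{thebibliography}
\end{document}
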